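# Betti splittings by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Betti splitting theorem of Francisco, Hà and Van Tuyl directly from the definition of Betti numbers. The only tools are rank–nullity and the formula for the dimension of a sum of two subspaces. No long exact sequence or mapping cone is needed. The same count gives a criterion that also implies the splitting theorems of Eliahou–Kervaire and Bolognini.

## 1. The theorem and its known proofs

Let $R=k[x_1,\dots,x_n]$, where $k$ is any field, with the standard $\mathbb Z$-grading or $\mathbb Z^n$-grading. For a homogeneous ideal $P$, put $\beta_{i,j}(P)=\dim_k\operatorname{Tor}_i^R(k,P)_j$.

**Theorem 1.** *Let $J,K$ be homogeneous ideals, let $I=J+K$, and fix a (multi)degree $j$. Suppose that, for every $i$,*
$$\beta_{i,j}(J\cap K)>0\quad\Longrightarrow\quad\beta_{i,j}(J)=\beta_{i,j}(K)=0 .$$
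*Then, for every $i$,*
$$\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K).\tag{$\star$}$$

Applied to every $j$, this gives the main theorem of Francisco, Hà and Van Tuyl [FHV, Theorem 2.3]. They also assume that the ideals are monomial and that their minimal generating sets satisfy $\mathcal G(I)=\mathcal G(J)\sqcup\mathcal G(K)$. In that setting, $I=J+K$ is called a *Betti splitting* if $(\star)$ holds for all $i,j$.

### Previous proofs

The proof in [FHV] is a case analysis in the long exact Tor sequence of
$$0\to J\cap K\to J\oplus K\to I\to0 .$$
The simplest previous proof I know observes that each map
$$\operatorname{Tor}_i(k,J\cap K)_j\to\operatorname{Tor}_i(k,J)_j\oplus\operatorname{Tor}_i(k,K)_j$$
has zero source or zero target. The long exact sequence therefore breaks into short ones, as in [FHV, Proposition 2.1]. Jayanthan, Sivakumar and Van Tuyl argue this way in [JSV, Lemma 3.1 and Theorem 3.3], where they extend the theorem to homogeneous ideals and to individual degrees.

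Two other sufficient conditions for $(\star)$ are relevant here. One is due to Eliahou and Kervaire [EK], with a graded version by Fatabbi [Fa]. As noted in [FHV], that condition and the hypothesis of Theorem 1 each cover examples the other misses. The second is due to Bolognini [Bo], whose proof uses Römer's characterization of componentwise linearity and a lemma of Nguyen on linearity defect.

### What is new

Section 2 proves Theorem 1 without the long exact sequence. The earlier proof is also short on the page if that sequence is quoted, so the simplification lies in how much has to be established. Starting from the definition of Tor, the earlier proof needs the induced maps on homology, a well-defined connecting homomorphism, and exactness at three places. Only then does it count dimensions. The proof below needs just one chain of inclusions before counting, and it constructs no map between homology groups.

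Section 3 extracts from this proof a common generalization of the three sufficient conditions. In particular, it proves Bolognini's theorem without linearity defect. I have not found this proof of Theorem 1, or the common criterion, in the literature.

The underlying viewpoint is classical. Mayer [Ma] and Vietoris [Vi] studied the homology of a union of complexes before exact sequences were introduced, and our count is in the spirit of Mayer's formula for Betti numbers. Sáenz-de-Cabezón [Sa] applies Mayer–Vietoris sequences to the Koszul complexes of monomial ideals.

## 2. Proof of Theorem 1

Let $(F,\partial)$ be a graded resolution of $k$ by finitely generated free $R$-modules, for example the Koszul complex. Set $F_i=0$ for $i<0$. For a homogeneous ideal $P$, the module $F_i\otimes P=PF_i$ consists of the vectors in $F_i$ whose coordinates lie in $P$. Inside the finite-dimensional space $(F_i)_j$, consider the chains, cycles and boundaries
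$$C_i(P)=(PF_i)_j,\qquad Z_i(P)=C_i(P)\cap\ker\partial,\qquad B_i(P)=\partial C_{i+1}(P).$$
Write $c_i,z_i,b_i$ for their dimensions. Rank–nullity gives $c_i=z_i+b_{i-1}$. By the definition of Tor,
$$\beta_{i,j}=z_i-b_i=c_i-b_i-b_{i-1}.\tag{1}$$

*Proof of Theorem 1.* Put $L=J\cap K$. Coordinate by coordinate,
$$C_i(I)=C_i(J)+C_i(K),\qquad C_i(L)=C_i(J)\cap C_i(K).$$
Hence $B_i(I)=B_i(J)+B_i(K)$, and
$$B_i(L)\subseteq B_i(J)\cap B_i(K)\subseteq Z_i(J)\cap Z_i(K)=Z_i(L).\tag{2}$$
The hypothesis says that the two ends of (2) coincide, or else $B_i=Z_i$ for both $J$ and $K$. Either way,
$$B_i(J)\cap B_i(K)=Z_i(L).\tag{3}$$
The formula $\dim(U+V)=\dim U+\dim V-\dim(U\cap V)$ now gives, for every $i$,
$$c_i(I)=c_i(J)+c_i(K)-c_i(L),\qquad b_i(I)=b_i(J)+b_i(K)-z_i(L).$$
Substituting into (1),
$$
\begin{aligned}
\beta_{i,j}(I)-\beta_{i,j}(J)-\beta_{i,j}(K)
&=-c_i(L)+z_i(L)+z_{i-1}(L)\\
&=-b_{i-1}(L)+z_{i-1}(L)\\
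&=\beta_{i-1,j}(L).\qquad\blacksquare
\end{aligned}
$$

To obtain $(\star)$ at $(i,j)$, we used the hypothesis only at $(i,j)$ and $(i-1,j)$. So, for these gradings, the proof also gives the refinement in [JSV, Theorem 3.3].

## 3. Other splitting theorems from the same count

The proof of the main theorem is complete. This section records what else the argument gives.

**Theorem 2.** *Let $J,K$ be homogeneous ideals, put $I=J+K$ and $L=J\cap K$, and fix $j$. Suppose that for each $i$ there are homogeneous ideals $P\subseteq J$ and $Q\subseteq K$, which may depend on $i$ and $j$, such that*
$$C_i(L)\subseteq C_i(P)\cap C_i(Q)\qquad\text{and}\qquad\beta_{i,j}(P)=\beta_{i,j}(Q)=0 .$$
*Then $(\star)$ holds for every $i$.*

*Proof.* We have $Z_i(L)\subseteq Z_i(P)=B_i(P)\subseteq B_i(J)$, and likewise $Z_i(L)\subseteq B_i(K)$. Together with (2), this gives (3). The hypothesis of Theorem 1 was used only to obtain (3), so the same count applies. $\blacksquare$

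Theorem 1 is the case in which each pair $(P,Q)$ is $(L,L)$ or $(J,K)$.

From now on, ideals are monomial and $j=a\in\mathbb N^n$ is a multidegree. The $\mathbb Z$-graded and total formulas follow by summing over $a$. We take $F$ to be the Koszul complex: the exterior algebra over $R$ on $e_1,\dots,e_n$, with $\partial e_t=x_t$ and $\deg e_t=\deg x_t$. Write $x_\sigma=\prod_{t\in\sigma}x_t$. Then $C_i(P)$ has the basis
$$\{\,m e_\sigma:\ |\sigma|=i,\ m\in P\text{ a monomial},\ m x_\sigma=x^a\,\}.$$

### Componentwise linear ideals

Let $J_{\langle d\rangle}$ be the ideal generated by the elements of $J$ of total degree $d$. Following Herzog and Hibi [HH1], $J$ is *componentwise linear* if every $J_{\langle d\rangle}$ has a linear resolution. This means that $\beta_{i,a}(J_{\langle d\rangle})=0$ whenever $|a|\ne i+d$.

**Corollary 3** (Bolognini [Bo, Theorem 3.3]). *If $\mathcal G(I)=\mathcal G(J)\sqcup\mathcal G(K)$ and $J,K$ are componentwise linear, then $I=J+K$ is a Betti splitting.*

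*Proof.* Fix $i,a$ and put $d=|a|-i$. Take $P=J_{\langle d-1\rangle}$ and $Q=K_{\langle d-1\rangle}$, so that $\beta_{i,a}(P)=\beta_{i,a}(Q)=0$.

Let $me_\sigma$ be a basis element of $C_i(L)$. Then $m\in J\cap K$ has degree $d$. It is not in $\mathcal G(J)$, since otherwise it would be an element of $\mathcal G(I)$ divisible by a different one, from $\mathcal G(K)$. Thus $m$ is a variable times a monomial of $J$, and so $m\in P$. Symmetrically, $m\in Q$. Apply Theorem 2. $\blacksquare$

### Eliahou–Kervaire splittings

We need a standard fact, whose proof we include.

**Lemma 4.** *If $\beta_{i,a}(P)\neq0$, then $x^a\in P$ and $x^a$ divides $\operatorname{lcm}\mathcal G(P)$.*

*Proof.* If $x^a\notin P$, the complex $C(P)$ is zero. Suppose that some $a_t$ exceeds the exponent of $x_t$ in $\operatorname{lcm}\mathcal G(P)$. For a basis element $me_\sigma$ with $t\notin\sigma$, the exponent of $x_t$ in $m$ is $a_t$, so $m/x_t\in P$. Hence $h(v)=x_t^{-1}e_t\wedge v$ maps $C_i(P)$ into $C_{i+1}(P)$. By the Leibniz rule, $\partial h(v)=v$ for every cycle $v$. Thus $\beta_{i,a}(P)=0$. $\blacksquare$

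**Corollary 5** (Eliahou–Kervaire [EK, Proposition 3.1]; Fatabbi [Fa, Proposition 3.2]). *Let $\mathcal G(I)=\mathcal G(J)\sqcup\mathcal G(K)$ and $L=J\cap K$. Suppose there are maps $\phi:\mathcal G(L)\to\mathcal G(J)$ and $\psi:\mathcal G(L)\to\mathcal G(K)$ such that:*

1. *$w=\operatorname{lcm}(\phi(w),\psi(w))$ for every $w\in\mathcal G(L)$;*
2. *for every nonempty $S\subseteq\mathcal G(L)$, both $\operatorname{lcm}\phi(S)$ and $\operatorname{lcm}\psi(S)$ strictly divide $\operatorname{lcm}S$.*

*Then $I=J+K$ is a Betti splitting.*

*Proof.* Fix $a$, and let $S=\{w\in\mathcal G(L):w\mid x^a\}$. Let $P$ and $Q$ be generated by $\phi(S)$ and $\psi(S)$, respectively. If $me_\sigma$ is a basis element of $C_i(L)$, then $m$ is divisible by some $w\in S$. By condition 1, $m\in P\cap Q$.

If $S$ is empty, then $P=Q=0$. Otherwise, condition 2 shows that $\operatorname{lcm}\mathcal G(P)$ and $\operatorname{lcm}\mathcal G(Q)$ strictly divide $x^a$. In both cases Lemma 4 gives $\beta_{i,a}(P)=\beta_{i,a}(Q)=0$. Apply Theorem 2. $\blacksquare$

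## 4. The application to cover ideals

For completeness, we derive the principal application in [FHV] from Theorem 1. The form below, for any graph with a leaf, is recorded by Murai and Shiina [MS, Corollary 3.6]. We use their idea of separating multidegrees, which avoids the Eagon–Reiner theorem.

For a graph $G$ whose vertices are variables, let $I(G)^\vee$ be generated by the products $\prod_{v\in W}v$ over all vertex covers $W$. It equals $R$ if $G$ has no edges. Write $N(y)$ for the set of neighbors of $y$, and put $N[y]=N(y)\cup\{y\}$.

**Corollary 6.** *Suppose that $y$ is the only neighbor of $x$ in $G$. Put $A=I(G\setminus\{x,y\})^\vee$ and $D=I(G\setminus N[y])^\vee$. Then the total Betti numbers satisfy*
$$\beta_i(I(G)^\vee)=\beta_i(A)+\beta_i(D)+\beta_{i-1}(D).$$

*Proof.* Let $u$ be the product of the vertices in $N(y)\setminus\{x\}$. A vertex cover contains $y$ or all of $N(y)$, so $I(G)^\vee=yA+xuD$. We have $uD\subseteq A$, and the minimal generators of $A$ and $uD$ involve neither $x$ nor $y$. Therefore $yA\cap xuD=xyuD$.

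By Lemma 4, the nonzero Betti numbers of $xyuD$ lie in multidegrees involving both $x$ and $y$. Those of $yA$ avoid $x$, and those of $xuD$ avoid $y$. So Theorem 1 applies in every multidegree. Sum over the multidegrees, and note that multiplying an ideal by a monomial preserves its total Betti numbers. $\blacksquare$

The recursion in [FHV, Theorem 3.8] is the case $x=x_n$, $y=y_n$ for a Cohen–Macaulay bipartite graph with the labeling of [HH2, Theorem 3.4]. The second graph in that recursion is obtained from $G\setminus N[y_n]$ by also deleting each $y_q$ with $x_q\in N(y_n)$. In that labeling, edges $x_py_q$ and $x_qy_n$ force an edge $x_py_n$. These extra vertices are therefore isolated in $G\setminus N[y_n]$, and deleting them does not change $D$.
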